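\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,fullpage}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\M}{{\mathcal M}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}

\title{Linear series on the general curve of a Brill-Noether locus.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Brill-Noether Theorem computes the dimension of every $W^s_e(C)$ for a general curve. The theorem of Pflueger and Jensen-Ranganathan does the same for a general curve with a pencil of given degree.
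We prove the corresponding statement for curves with a $g^r_d$, for every $r\ge 2$ and $g/2+4r-3\le d\le g-1$.
An explicit number bounds $\dim W^s_e(C)$ from below on the whole of $\M^r_{g,d}$, and these bounds are attained simultaneously on a non-empty open set.
If moreover $r\ge 3$ and $-\rho(g,r,d)\le g-r-3$, they are attained at the general point of a component of the expected codimension.
We also treat curves that carry several special series.

Mathematics Subject Classification 14H51, 14H10, 14J28
\end{abstract}

\maketitle

Let $C$ be a smooth complex projective curve of genus $g$, and let $W^s_e(C)$ be the variety of line bundles of degree $e$ with at least $s+1$ sections.
For $C$ general and $g-e+s\ge 0$, this variety has dimension $\rho(g,s,e)=g-(s+1)(g-e+s)$, and it is empty if that number is negative.
When $\rho(g,r,d)<0$, the curves with a $g^r_d$ therefore form a proper subvariety $\M^r_{g,d}$ of $\M_g$.
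Pflueger \cite{Plego} showed that it has a component of codimension $-\rho$ if $-\rho\le g-3$.
Teixidor i Bigas \cite{T} found such a component on which the Petri map is generically onto if $-\rho\le g-r-1$, and used chains of elliptic curves to tell different loci apart.

One would like to know what replaces the Brill-Noether Theorem on $\M^r_{g,d}$.
For $r=1$, the dimension of all the $W^s_e$ on a general curve of the locus was found by Pflueger \cite{Pgon} and Jensen-Ranganathan \cite{JR}; see \cite{FFR} for an approach through K3 surfaces.
Smooth plane curves and smooth curves on Hirzebruch surfaces are treated in \cite{LV}.
Otherwise, work for $r\ge2$ has dealt mainly with pencils \cite{Fa}, \cite{AF} and with deciding whether $W^s_e(C)$ is empty \cite{T}, \cite{AHK}, \cite{Ha}.
The closest result to ours is due to Auel, Haburcak and Knutsen \cite{AHK}.
On their way to the Maximal Brill-Noether Loci Conjecture, they give a numerical criterion for the existence of a series with negative Brill-Noether number on curves in certain K3 surfaces of Picard number two.

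Here we compute the dimension of every $W^s_e$. Write $r'=g-d+r-1$ for the dimension of the residual series, and put $a=s+1$, $b=g-e+s$.
The answer is the largest of $\rho(g,s,e)$ and the numbers
\[ (r-a_1b_1)+(r'-a_2b_2),\qquad a_1+a_2=a,\quad b_1+b_2=b,\quad a_i,b_i\ge1,\quad a_1b_1\le r,\quad a_2b_2\le r'. \]
This is a lower bound for every curve in $\M^r_{g,d}$, and it is the exact value on a non-empty open subset (see Theorem \ref{main}).
When there are no such $a_i,b_i$, the Gieseker-Petri Theorem holds as well.
In essentially the range considered in \cite{T}, the open subset meets a component of the expected codimension (see Theorem \ref{regular}).
That component has dimension greater than $2g$, while the curves on K3 surfaces from which we start depend on at most $g+18$ parameters.
Theorem \ref{several} extends the formula to intersections of Brill-Noether loci.

By Serre duality, we can take $d\le g-1$. We assume throughout that
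\begin{equation}\label{hyp}
r\ge2,\qquad 0<d\le g-1,\qquad \rho(g,r,d)<0,\qquad 4d^2>(g-1)(g+16r-13).
\end{equation}
The last inequality holds if $d\ge g/2+4r-3$.
It is automatic when $r\ge4$, $g>100$ and $-\rho\le g$.
For $r\ge8$ and $g$ large, it holds for every locus of non-negative expected dimension.
We do not treat smaller degrees, where the multiples of the $g^r_d$ become special.
We also do not prove that equality holds on every component of $\M^r_{g,d}$.

The upper bound uses Lazarsfeld's bundles \cite{La}. They are decomposed as in \cite{GL}, \cite{LC}, \cite{AHK}, and we count parameters as is done for pencils in \cite{AF}.
The lower bound requires secant planes whose expected dimension may be zero, so that the existence theorem of \cite{CM} is not enough (see \cite{CL} for recent work on the existence of series with secants).
We produce them by solving a residue problem on a reducible curve.
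To control the dimension of the component, we specialize the surface to a double cover of a scroll.

\section{Linear series on curves in a K3 surface of Picard number two.}

For $a,b\ge1$, write $W(a,b)=W^{a-1}_{g-1+a-b}(C)$. It consists of the line bundles of that degree with $h^0\ge a$ and $h^1\ge b$. The empty set has dimension $-\infty$.

\begin{definition}
A {\bf splitting} of $(a,b)$ consists of an ordering $(g_1,g_2)$ of the pair $(r,r')$ and positive integers $a_1,a_2,b_1,b_2$ such that
\[ a_1+a_2=a,\qquad b_1+b_2=b,\qquad a_1b_1\le g_1,\qquad a_2b_2\le g_2. \]
Its {\bf weight} is $r+r'-a_1b_1-a_2b_2$.
We denote by $\bar\rho(a,b)$ the largest non-negative number among $g-ab$ and the weights of the splittings. If there is none, we set $\bar\rho(a,b)=-\infty$.
\end{definition}

Note that $\bar\rho(a,b)=\bar\rho(b,a)$. Decreasing an entry larger than one in a splitting gives another splitting of greater weight. Therefore
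\begin{equation}\label{mono}
\bar\rho(a,b)\ge\bar\rho(a+1,b)+1,\qquad \bar\rho(a,b)\ge\bar\rho(a,b+1)+1\qquad\text{for } a,b\ge2.
\end{equation}
Put $n=d-2r+2$. Then
\begin{equation}\label{num}
r\le r',\qquad g=r+r'+n-1,\qquad n>r+r'.
\end{equation}
The last inequality says that $2d>g+4r-3$. By \eqref{hyp}, it suffices to have $(4r-2)^2\le8(r-1)(g-1)$. This holds because $r\ge2$ and \eqref{hyp} gives $3(g-1)>16r-12$.

Let $\Lambda=\ZZ A\oplus\ZZ B$ be the lattice with
\[ A^2=2r-2,\qquad B^2=2r'-2,\qquad A\cdot B=n. \]
The class $H=A+B$ has $H^2=2g-2$ and $H\cdot A=d$. The next lemma is a strong form of the decomposition rigidity of \cite{AHK}.

\begin{lemma}\label{lattice}
There is a K3 surface $S$ with $\Pic S=\Lambda$ on which $H$ is nef.
On any such surface, every member of $|A|$ and of $|B|$ is integral, and every non-integral member of $|H|$ is the sum of a member of $|A|$ and a member of $|B|$.
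\end{lemma}

\begin{proof}
Put $\Delta=d^2-4(r-1)(g-1)$. The last condition in \eqref{hyp} reads $4\Delta>(g-1)(g+3)$.
So $\Lambda$ is even of signature $(1,1)$.
Every even lattice of signature $(1,k)$ with $k\le9$ is the Picard lattice of a projective K3 surface \cite[Corollary 2.9]{Mo}. Acting with $\pm1$ and the Weyl group, we make $H$ nef.

For $D=zA+yH$, one has $(D\cdot H)^2-D^2H^2=z^2\Delta$.
If $D^2\ge-2$ and $0\le D\cdot H\le g-1$, the left side is at most $(g-1)(g+3)$, so $|z|\le1$.
Then $D=0$, or $D=A$, or $d=g-1$ and $D=B$.

Write a non-integral member of $|H|$ as a sum of integral curves.
If all of them have $H$-degree at most $g-1$, they have class $A$ or $B$, so there is exactly one of each.
If one has degree greater than $g-1$, the others have class $A$ and total degree less than $g-1$. As $2d>g-1$, there is only one of these.
Finally, $A$ and $B$ are effective by Riemann-Roch, so the description of $|H|$ shows that all their members are integral.
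\end{proof}

We fix such a surface. By \cite{SD}, the bundles $A$ and $B$ are base point free and have no higher cohomology. Their general members are smooth, of genus $r$ and $r'$.
For a smooth $C\in|H|$, put $L=A|_C$. Restriction gives isomorphisms
\[ H^0(S,A)\cong H^0(C,L),\qquad H^0(S,B)\cong H^0(C,K_C-L). \]
In particular, $L$ is a complete $g^r_d$.

Recall from \cite{Mu} that for sheaves $P_i$ on $S$ of rank $a_i$ and with $\chi(P_i)=a_i+\beta_i$,
\begin{equation}\label{RR}
\chi(P_1,P_2)=a_1\beta_2+a_2\beta_1-c_1(P_1)\cdot c_1(P_2).
\end{equation}
The moduli space of simple sheaves is smooth at $P$ of dimension $2-\chi(P,P)$.

We call a sheaf {\bf good} if it is non-zero, torsion free, generated by global sections outside a finite set, and has no non-zero map to $\OO_S$. The last condition is equivalent to $H^2=0$.
Non-zero torsion free quotients of good sheaves are good.
The determinant of a good sheaf is effective. It is non-trivial, since otherwise the double dual of the sheaf would be trivial.

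\begin{lemma}\label{good}
Let $P$ be a good sheaf of rank $a$ with $c_1(P)\in\{A,B\}$. Write $c_1(P)^2=2\gamma-2$ and $h^0(P)=a+b$.
\begin{enumerate}[(a)]
\item A non-zero map from a good sheaf to $P$ is surjective outside a finite set.
\item $P$ is simple, $b\ge1$ and $ab\le\gamma$.
\item If $P'$ is good and $c_1(P')=H-c_1(P)$, then $\Hom(P,P')=0$ or $\Hom(P',P)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a), the image is good, and the cokernel modulo torsion is good or zero.
By Lemma \ref{lattice}, $c_1(P)$ is not a sum of two non-zero effective classes. So the cokernel has finite support.

By (a), every non-zero endomorphism of $P$ is injective. Hence $P$ is simple. It is not trivial, so $b\ge1$.
The universal extension
\[ 0\to H^1(P)\otimes\OO_S\to\tilde P\to P\to0 \]
has $H^1(\tilde P)=H^2(\tilde P)=0$. It is good, and therefore simple.
From \eqref{RR}, $(a+h^1(P))b\le\gamma$. This proves (b).

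If there were non-zero maps in both directions in (c), the two sheaves would be isomorphic outside a finite set by (a). This is impossible, as $A\ne B$.
\end{proof}

A line bundle $N$ on a smooth $C\in|H|$ is {\bf primitive} if $N$ and $K_C-N$ are generated by their sections.
If $h^0(N)=a$ and $h^1(N)=b$, the dual $E$ of the kernel of $H^0(N)\otimes\OO_S\to N$ sits in a sequence
\begin{equation}\label{LM}
0\to V\otimes\OO_S\to E\to K_C-N\to0,\qquad V=H^0(N)^*.
\end{equation}
It is a globally generated bundle of rank $a$, with $c_1(E)=H$, $h^0(E)=a+b$ and $H^1(E)=H^2(E)=0$.
If $C$ is general in $|H|$ and $E$ is simple, the Petri map of $N$ is injective (see \cite{La}, \cite{Pa}).

\begin{proposition}\label{nonsimple}
If $E$ is not simple, there is an exact sequence of good sheaves
\[ 0\to E_1\to E\to E_2\to0 \]
with $\{c_1(E_1),c_1(E_2)\}=\{A,B\}$ and $\Hom(E_1,E_2)=0$, which has the following properties.
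\begin{enumerate}[(a)]
\item Either the sequence splits, or the ranks $a_i$ of the $E_i$ satisfy $a_1\le a_2$.
\item Let $g_i$ be the genus of $c_1(E_i)$, and let $b_1=h^0(E_1)-a_1$ and $b_2=b-b_1$. The $g_i,a_i,b_i$ form a splitting of $(a,b)$.
\end{enumerate}
The primitive pairs $(C,N)$ with given $a,b$ and with $E$ not simple form a family of dimension at most $g+\tau$, where $\tau$ is the largest weight of a splitting of $(a,b)$.
\end{proposition}

\begin{proof}
Subtracting an eigenvalue from a non-scalar endomorphism, we obtain an endomorphism $\varphi\ne0$ of $E$ whose image $Q$ has rank less than $a$.
Let $E_1$ be the saturation of $Q$, and let $E_2=E/E_1$.
Both $Q$ and $E_2$ are good, and
\[ H=c_1(Q)+c_1(E_1/Q)+c_1(E_2). \]
By Lemma \ref{lattice}, $E_1/Q$ has finite support and the two remaining classes are $A$ and $B$. So $E_1$ is good.

The restriction of $\varphi:E\to E_1$ to $E_1$ is a scalar.
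If it is non-zero, the sequence splits. By Lemma \ref{good}(c), we can then order the summands so that $\Hom(E_1,E_2)=0$.
If it is zero, $\varphi$ induces a non-zero map $E_2\to E_1$. Lemma \ref{good} then gives $a_1\le a_2$ and $\Hom(E_1,E_2)=0$.

The image of $H^0(E)$ in $H^0(E_2)$ has dimension $a_2+b_2$ and generates $E_2$. Hence $1\le b_2\le h^0(E_2)-a_2$, and (b) follows from Lemma \ref{good}(b).

We now count parameters. There are countably many numerical types, so we can fix one. Write $\chi(E_i)=a_i+\beta_i$.
Then $\beta_1=b_1-h^1(E_1)$ and $\beta_2=b_2+h^1(E_1)$.
In the split case, $h^1(E_1)=0$. So (a) gives in both cases
\begin{equation}\label{beta}
a_1\beta_1+a_2\beta_2\ge a_1b_1+a_2b_2.
\end{equation}
The simple sheaf $E_i$ depends on at most $2(g_i-a_i\beta_i)$ parameters.
Given $E_1$ and $E_2$, the pair $(C,N)$ is determined by a class in $\Ext^1(E_2,E_1)$ and by the subspace $V\subset H^0(E)$, which depends on $ab$ parameters.

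The group $\Hom(E_2,E_1)\rtimes{\mathbb C}^*$, where ${\mathbb C}^*$ rescales $E_1$, acts on these data without changing $(C,N)$.
The action is free, because $(E,V)$ has only scalar endomorphisms.
Indeed, such an endomorphism acts on $K_C-N$ by a scalar. After subtracting this scalar, it maps $E$ to $V\otimes\OO_S$, so it vanishes.

As $\Ext^2(E_2,E_1)=\Hom(E_1,E_2)^*=0$, formula \eqref{RR} gives
\[ \dim\Ext^1(E_2,E_1)-\dim\Hom(E_2,E_1)=n-a_1\beta_2-a_2\beta_1. \]
The number of parameters is therefore at most
\[ 2(r+r'-a_1\beta_1-a_2\beta_2)+(n-a_1\beta_2-a_2\beta_1)+ab-1=g+(r+r'-a_1\beta_1-a_2\beta_2). \]
By \eqref{beta}, this is at most $g+\tau$.
\end{proof}

\begin{proposition}\label{upper}
Let $C$ be general in $|H|$.
\begin{enumerate}[(a)]
\item $\dim W(a,b)\le\bar\rho(a,b)$ for all $a,b\ge1$.
\item If $a,b\ge2$ and $(a,b)$ has no splitting, every $N\in W(a,b)$ has injective Petri map.
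\item The only points of $W^r_d(C)$ are $L$ and, if $d=g-1$, $K_C-L$.
\end{enumerate}
\end{proposition}

\begin{proof}
(a) The statement holds on any curve if $a=1$ or $b=1$, and $W(a,b)$ is empty for $a+b>g+1$ by Clifford's Theorem.
We assume $a,b\ge2$ and use descending induction on $a+b$.
Let $X$ be a component of $W(a,b)$. Its general point $N$ has exactly $a$ sections \cite[IV, Lemma 3.5]{ACGH}.

If $N$ has a base point, then $\dim X\le\dim W(a,b+1)+1$. If $K_C-N$ has one, then $\dim X\le\dim W(a+1,b)+1$. In either case, we conclude by \eqref{mono}.
If $N$ is primitive and $E$ is simple, the Petri map is injective and $\dim X=g-ab$.
If $N$ is primitive and $E$ is not simple, we use Proposition \ref{nonsimple} and the fact that $\dim|H|=g$.

(b) Successively subtract from $N$ its base points and add to it those of $K_C-N$.
We reach a primitive $N_0$ with $h^0(N_0)\ge a$ and $h^1(N_0)\ge b$, and the Petri map of $N$ is a restriction of the one of $N_0$.
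A splitting of $(h^0(N_0),h^1(N_0))$ would give one of $(a,b)$ by decreasing its entries. So the bundle associated to $N_0$ is simple, and the Petri map is injective.

(c) As $a_ib_i\ge a_i+b_i-1$, splittings exist only if $a+b\le r+r'+2$.
By (a), $W(r+2,r'+1)$ and $W(r+1,r'+2)$ are empty.
So any $N\in W^r_d(C)$ is primitive with exactly $r+1$ sections. Its bundle is not simple, as $\rho(g,r,d)<0$.

In the splitting given by Proposition \ref{nonsimple}, each $(a_i,b_i)$ must be $(g_i,1)$ or $(1,g_i)$.
So one of the $E_i$ has rank $r\ge2$. The other has rank one and class $B$, or possibly class $A$ if $r=r'$.
By Proposition \ref{nonsimple}(a), the sheaf of rank one is a saturated subsheaf of $E$, hence a line bundle.
It has no non-zero map to $\OO_S$, so by \eqref{LM} it maps non-trivially to $K_C-N$.
Comparing degrees, we find $K_C-N=B|_C$, or else $r=r'$ and $K_C-N=A|_C$.
\end{proof}

\section{Existence of secant divisors and the dimension formula.}

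We now construct the line bundles that account for the bound. They are obtained by projecting from secant planes and then adding base points.

\begin{lemma}\label{secant}
Let $\{D_1,D_2\}=\{A,B\}$, and let $g_i$ be the genus of $D_i$. Choose $a\ge2$ and $f\ge0$ such that
\[ (a-1)(f+1)\le g_1,\qquad f+2\le g_2, \]
and put $m=g_1+1-a+f$. Then a general $C\in|H|$ contains an effective divisor $Z$ of degree $m$ with $h^0(S,I_Z(D_1))\ge a$.
\end{lemma}

\begin{proof}
We have $\rho(g_1,f,m)=g_1-(a-1)(f+1)\ge0$. So every smooth curve in $|D_1|$ has a line bundle of degree $m$ with exactly $f+1$ sections \cite[V, Theorem 1.1 and IV, Lemma 3.5]{ACGH}.
Let $X=\{x=0\}$ be general in $|D_1|$. Let $U\subset H^0(S,D_1)$ be a complement to $x$, which we identify with $H^0(X,K_X)$.
Because $X$ is general, these line bundles can be chosen holomorphically on the nearby curves.
Their complete linear systems give a family of divisors
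\[ Z(y,\xi)\subset\{x+y=0\},\qquad y\in U\text{ small},\quad \xi\in\PP^f. \]
By Riemann-Roch, each of them satisfies $h^0(S,I_Z(D_1))=1+(a-1)=a$.
Fix $Z_0=Z(0,\xi_0)$, and write $R=H^0(X,\OO_X(Z_0))$, a space of rational functions of dimension $f+1$.

Take a general $X'=\{x'=0\}\in|D_2|$. It meets $X$ transversally and misses $Z_0$.
The system $|D_2|$ cuts on $X$ a series of dimension $g_2\ge f+2$. So we can assume that $X\cap X'$ contains $f+2$ general points $p_0,\dots,p_{f+1}$ of $X$.
Any $f+1$ of them impose independent conditions on $R$. Up to a scalar, there is then a unique relation
\begin{equation}\label{res}
\sum_j t_j\,\phi(p_j)=0\qquad\text{for all }\phi\in R,
\end{equation}
and every $t_j$ is non-zero.
By Serre duality, there is a differential $\eta$ on $X$ that vanishes on $Z_0$ and whose only poles are simple poles at the $p_j$ with residues $t_j$.
The product $x'\eta$ is a section of $H|_X$. As $H^1(S,D_2)=0$, it lifts to some $h_0\in H^0(S,H)$.

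Near the point $(\epsilon,h,y,\xi)=(0,h_0,0,\xi_0)$ of ${\mathbb C}\times H^0(S,H)\times U\times\PP^f$, consider the $m$ equations
\begin{equation}\label{system}
(h-yx')|_{Z(\epsilon y,\xi)}=0.
\end{equation}
We solve them for $\epsilon=0$ and $h=h_0$. They say that $\eta-y$ vanishes on $Z(0,\xi)=Z_0+\operatorname{div}\psi$, where $\psi\in R$.
The residue theorem applied to $(\eta-y)\phi/\psi$ gives
\[ \sum_jt_j\,\phi(p_j)/\psi(p_j)=0\qquad\text{for all }\phi\in R. \]
By the uniqueness of \eqref{res}, $\psi$ takes the same value at all the $p_j$, so it is constant.
Therefore $\xi=\xi_0$ and $y\in H^0(X,K_X-Z_0)$.

These solutions form a space of dimension $a-1=g_1+f-m$, which is the number of unknowns $(y,\xi)$ minus the number of equations.
It follows that \eqref{system} has solutions for every $(\epsilon,h)$ near $(0,h_0)$.
On the corresponding $Z$ we have $x=-\epsilon y$, and so
\[ xx'+\epsilon h=\epsilon(h-yx')=0. \]
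For $\epsilon\ne0$, the curves $\{xx'+\epsilon h=0\}$ fill a Euclidean open subset of $|H|$. The existence of $Z$ is a Zariski closed condition on the curve, so the result follows.
\end{proof}

\begin{theorem}\label{main}
Fix $g,r,d$ satisfying \eqref{hyp}. For $s\ge0$ and $g-e+s\ge1$, write $a=s+1$ and $b=g-e+s$.
\begin{enumerate}[(a)]
\item Every curve $C$ in $\M^r_{g,d}$ satisfies $\dim W^s_e(C)\ge\bar\rho(a,b)$.
\item There is a non-empty open subset ${\mathcal U}\subset\M^r_{g,d}$ whose curves satisfy
\[ \dim W^s_e(C)=\bar\rho(a,b)\qquad\text{for all such } s,e. \]
\item One can choose ${\mathcal U}$ so that, whenever $a,b\ge2$ and $(a,b)$ has no splitting, $G^s_e(C)$ is empty or smooth of dimension $\rho(g,s,e)$.
\end{enumerate}
The set ${\mathcal U}$ contains the general curve in $|H|$ for every surface as in Lemma \ref{lattice}.
\end{theorem}

\begin{proof}
Upper bounds on the dimensions of $W^s_e(C)$ and of the tangent spaces to $G^s_e(C)$ are open conditions on $C$.
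So everything follows from (a) and Proposition \ref{upper}.

If $\bar\rho(a,b)=g-ab$, then (a) is the classical existence theorem.
Otherwise, we can assume that there is a splitting of weight $\tau=\bar\rho(a,b)>g-ab$.
As $\tau-(g-ab)=1-n+a_1b_2+a_2b_1$, we get from \eqref{num}
\[ a_1b_2+a_2b_1\ge n>r+r'\ge a_1b_1+a_2b_2. \]
Hence $(a_1-a_2)(b_2-b_1)>0$. We order the indices so that $a_1>a_2$ and $b_2>b_1$.

If $a_2,b_1\ge2$, then $a-1<a_1b_1$ and $b-1<a_2b_2$. The pairs $(a-1,1)$, $(1,b-1)$ would form a splitting of greater weight.
So $a_2=1$ or $b_1=1$. Serre duality exchanges the two cases, and we assume $a_2=1$. Put
\[ f=b_1-1,\qquad m=g_1+1-a+f,\qquad \sigma=g_1-a_1b_1=m-af,\qquad j=g_2-b_2. \]
Then $\tau=\sigma+j$, $a\ge3$ and $f+2\le b_2\le g_2$. In particular, Lemma \ref{secant} applies.

Let $C$ be any curve with a $g^r_d$. This series or its residual provides a line bundle $L_1$ of degree $g-1+g_1-g_2$ and a space $V_1$ of $g_1+1$ sections. Consider
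\[ T=\{Z\in C^{(m)} : \dim V_1(-Z)\ge a\}. \]
This is a degeneracy locus of expected dimension $\sigma$.
For $Z\in T$ and $D\in C^{(j)}$, the line bundle $L_1(D-Z)$ lies in $W(a,b)$.
The curve $C$ generates its Jacobian. So if $T$ is non-empty and its image in $\Pic^m(C)$ has dimension $t$, then
\begin{equation}\label{sum}
\dim W(a,b)\ge\min\{g,\,t+j\}.
\end{equation}
As $\tau<g$, it suffices to show that $T$ is non-empty and $t\ge\sigma$.

Let $\nu$ be the intersection number of the Porteous class of $T$ with $\theta^\sigma$, where $\theta$ is the pull-back to $C^{(m)}$ of the theta divisor.
This number depends only on the numerical data and not on the curve or the series \cite[VIII]{ACGH}.
The Porteous class is represented by a $\sigma$-cycle supported on $T$. That cycle is effective with support equal to $T$ if $T$ has pure dimension $\sigma$ \cite[Theorem 14.4]{Fu}.
In particular, $\nu\ne0$ implies what we want for every curve.

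To see that $\nu>0$, take $C$ general in $|H|$ and $V_1=H^0(S,D_1)$. By Lemma \ref{secant}, $T$ is non-empty.
We have $m\le r+r'-4$, so $b'=g+1-m$ is greater than $n$.
By \eqref{num}, $2b'>g$ and $b'>r+r'$, so $\bar\rho(2,b')=-\infty$.
By Proposition \ref{upper}(a), $C$ has no $g^1_m$. Thus $C^{(m)}\to\Pic^m(C)$ is finite and $\theta$ is ample on $C^{(m)}$.
The same proposition and \eqref{sum} give $\dim T=t\le\tau-j=\sigma$.
Therefore $T$ is non-empty of pure dimension $\sigma$, and $\nu>0$.
\end{proof}

\begin{remark}
Every weight is at most $r+r'+2-a-b=(e-2s)-(d-2r)$, the difference of the Clifford indices.
This value is attained if $2\le a\le r+1$ and $2\le b\le r'+1$. It then counts the line bundles obtained from the $g^r_d$ by adding and subtracting arbitrary points.
\end{remark}

\section{Components of the expected dimension.}

We next show that the set ${\mathcal U}$ meets a component of codimension $-\rho$. In this section, we assume in addition to \eqref{hyp} that
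\begin{equation}\label{range}
r\ge3,\qquad -\rho(g,r,d)\le g-r-3.
\end{equation}
We say that a tensor $\sum s_i\otimes t_i$ of sections of two line bundles on a smooth variety is a {\bf double relation} if, in local trivializations,
\[ \sum s_it_i=0,\qquad \sum t_i\,ds_i=0. \]
Equivalently, it vanishes to order at least two along the diagonal. The dimension of the space of double relations is therefore upper semicontinuous in smooth projective families.

Let $L$ be a complete $g^r_d$ on a curve $C$. If $H^0(L)\otimes H^0(K_C-L)$ contains no non-zero double relation, then the relative $W^r_d$ over the deformation space of $C$ is smooth of dimension $3g-3+\rho$ at $(C,L)$ \cite[XXI, \S5]{ACG}.

\begin{lemma}\label{scroll}
Let $Y\subset\PP^r$ be a smooth rational normal surface scroll with hyperplane class $h$ and ruling $\ell$.
Let ${\mathcal N}\subset H^0(Y,h)\otimes\OO_Y$ be the subbundle whose fiber at $y$ consists of the sections vanishing to order at least two at $y$. There is an exact sequence
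\[ 0\to\OO_Y(-2\ell)^{\oplus(r-3)}\to{\mathcal N}\to\OO_Y((r-3)\ell-h)\to0. \]
\end{lemma}

\begin{proof}
Let $\pi:Y\to\PP^1$ be the ruling. Then ${\mathcal V}=\pi_*\OO_Y(h)=\OO(e_1)\oplus\OO(e_2)$, with $e_i\ge1$ and $e_1+e_2=r-1$.
A hyperplane section singular at $y$ contains the ruling through $y$. So it is given by a section of ${\mathcal V}$ that vanishes at $\pi(y)$.
The derivative of this section is an arbitrary element of the fiber at $y$ of
\[ \pi^*K_{\PP^1}\otimes\ker(\pi^*{\mathcal V}\to\OO_Y(h))=\OO_Y((r-3)\ell-h). \]
The sections of ${\mathcal V}$ with a double zero form the bundle $\OO(-2)^{\oplus(e_1-1)}\oplus\OO(-2)^{\oplus(e_2-1)}$ on $\PP^1$.
\end{proof}

\begin{lemma}\label{gauss}
The surface $S$ in Lemma \ref{lattice} can be chosen so that $H^0(S,A)\otimes H^0(S,B)$ contains no non-zero double relation.
\end{lemma}

\begin{proof}
Put $\kappa=\lceil(r'+1)/2\rceil\ge2$. Enlarge $\Lambda$ to $\Lambda_0=\Lambda\oplus\ZZ F$, where
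\[ F^2=0,\qquad F\cdot A=2,\qquad F\cdot B=\kappa. \]
Condition \eqref{range} says that $(r+1)(r'+1)\le2g-r-3$. As $2\kappa\le r'+2$, it implies
\begin{equation}\label{nbig}
n\ge r+r'+(r-3)(\kappa-2).
\end{equation}
By \eqref{nbig} and the choice of $\kappa$, the two classes
\[ G_1=B-2F,\qquad G_2=B-A+(r-3)F \]
have self-intersection at most $-4$.

For $D\in\Lambda_0$, let $\mu(D)$ be the coefficient of $B$, and put
\[ p(D)=D\cdot F,\qquad q(D)=D\cdot A-\tfrac{r-1}2\,D\cdot F. \]
Projecting orthogonally to the span of $A$ and $F$, we find
\[ D^2=p(D)q(D)-\mu(D)^2\delta,\qquad\text{where }\delta=\kappa\,q(B)-(2r'-2). \]
We have $q(B)\ge\kappa+\frac32$. For $r=3$, this follows from $n>r+r'$.
For $r\ge4$, one has $\kappa\ge3$, and \eqref{nbig} gives $q(B)\ge3+\frac{r-1}2(\kappa-2)\ge\frac32\kappa$.
Hence $\delta\ge\kappa^2-\frac52\kappa+4\ge3$.
So $\Lambda_0$ has signature $(1,2)$, and there is a K3 surface $S_0$ with $\Pic S_0=\Lambda_0$ on which $A$ is nef.

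Consider a class $D$ with $D^2\ge-2$.
If $\mu(D)\ne0$, then $p(D)q(D)\ge\delta-2>0$. So $p(D)$, $q(D)$ and $D\cdot A$ are non-zero of the same sign, and $|D\cdot A|>1$.
If $\mu(D)=0$, then $p(D)$ and $D\cdot A$ are even and $q(D)$ is an integer.
In that case, $D^2=-2$ only if $r$ is even and $D=\pm\Sigma$, where $\Sigma=A-\frac r2F$. This class has $p(\Sigma)=2$, $q(\Sigma)=-1$ and $\Sigma\cdot A=r-2$.

It follows that $A$ is ample, that $F$ is nef, and that no elliptic curve has $A$-degree one.
By \cite{SD}, $|F|$ is an elliptic pencil, and $|A|$ defines a finite double cover $\phi:S_0\to Y$ of a surface of degree $r-1$ in $\PP^r$.
The members of $|F|$ map to lines, so $Y$ is a scroll.
It is not a cone, since otherwise every member of $|F|$ would meet the finite preimage of the vertex.
Thus Lemma \ref{scroll} applies, with $\phi^*h=A$ and $\phi^*\ell=F$.

As $\phi$ is generically \'etale, a double relation on $S_0$ is a section of $\phi^*{\mathcal N}\otimes B$.
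By Lemma \ref{scroll}, it vanishes if neither $G_1$ nor $G_2$ is effective.

Assume that $G\in\{G_1,G_2\}$ is effective, and write $p=p(G)$, $q=q(G)$.
Since $\mu(G)=1$, some component $\Gamma$ of $G$ has $\mu(\Gamma)\ne0$.
Every integral curve other than $\Sigma$ has non-negative values of both $p$ and $q$.
Let $t$ be the multiplicity of $\Sigma$ in $G$, with $t=0$ if $r$ is odd. Then
\[ \delta-2\le p(\Gamma)q(\Gamma)\le(p-2t)(q+t)=pq-t(2q-p+2t). \]
If $t>0$, then $r\ge4$ and $\kappa\ge3$.
Here $(p,q)$ is $(\kappa,\,q(B)-4)$ or $(\kappa-2,\,q(B)+r-5)$, and in both cases $2q-p+2\ge0$.
So we always have $pq\ge\delta-2$, that is, $G^2\ge-2$. This is a contradiction.

Let $S$ be a very general small deformation of $(S_0,A,B)$. Then $\Pic S=\Lambda$, the class $A$ is ample, and there is no non-zero double relation by semicontinuity.
It remains to see that $H$ is nef.
Choose $w$ in the Weyl group with $wH$ nef. By Lemma \ref{lattice}, $wA$ is nef. As $A$ is ample, this forces $w=1$.
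\end{proof}

\begin{theorem}\label{regular}
Fix $g,r,d$ satisfying \eqref{hyp}, with $r\ge3$ and $-\rho(g,r,d)\le g-r-3$.
Then $\M^r_{g,d}$ has a component of codimension $-\rho(g,r,d)$ whose general curve $C$ satisfies
\[ \dim W^s_e(C)=\bar\rho(s+1,\,g-e+s)\qquad\text{for all } s\ge0,\ g-e+s\ge1, \]
as well as Theorem \ref{main}(c). The Petri map of the $g^r_d$ on $C$ is onto.
\end{theorem}

\begin{proof}
Take $S$ as in Lemma \ref{gauss}, a general curve $C=\{x=0\}\in|H|$, and $L=A|_C$.
Let $\sum s_i\otimes t_i$ be a double relation in $H^0(L)\otimes H^0(K_C-L)$. Lift the $s_i$ and $t_i$ to sections of $A$ and $B$.
On $S$ we then have $\sum s_it_i=cx$ for a constant $c$.

In local trivializations, consider the form
\[ \omega=\frac{\sum t_i\,ds_i}{x}. \]
Its numerator pulls back to zero on $C$, so $\omega$ has at most a logarithmic pole along $C$.
If the trivializations of $A$ and $B$ change by factors $u$ and $v$, then $\omega$ changes by $c\,du/u$.
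So its residue is a regular function on $C$, that is, a constant $c'$.
The holomorphic forms $\omega-c'\,dx/x$ change by $c\,du/u-c'\,d(uv)/(uv)$.
Hence $cA=c'H$ in $H^1(S,\Omega^1_S)$, and so $c=c'=0$.
Then $\omega$ is a global holomorphic $1$-form on $S$ and must vanish.
Our tensor is therefore a double relation on $S$, and it is zero by Lemma \ref{gauss}.

Thus the relative $W^r_d$ is smooth of dimension $3g-3+\rho$ at $(C,L)$.
By Proposition \ref{upper}(c) and properness, it is finite over a neighborhood of $C$ in the deformation space.
Moreover, the locus of curves with a $g^r_d$ is, near $C$, the image of this smooth germ. When $d=g-1$, the germ at $K_C-L$ has the same image.
So there is a unique component of $\M^r_{g,d}$ through $C$, and it has codimension $-\rho$.
It meets ${\mathcal U}$, which gives the statements about $W^s_e$ and $G^s_e$.

Finally, a finite map from a smooth variety is generically unramified in characteristic zero.
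So at a general point of the germ, the tangent space to $W^r_d$ of the corresponding curve is zero. This tangent space is the annihilator of the image of the Petri map, which is therefore onto.
\end{proof}

\begin{example}
Take $g=120$, $r=4$, $d=80$. Then $r'=43$ and $\rho=-100$.
Theorem \ref{regular} gives a component of $\M^4_{120,80}$ of dimension $257$. On its general curve, $W^2_e$ is empty for $e\le76$.
The variety $W^2_{77}$ is finite and non-empty, although $\rho(120,2,77)=-15$.
The relevant splitting is $(2,2),(1,43)$, and it corresponds to projection from trisecant lines.
The dimension of $W^2_e$ is $e-76$ for $78\le e\le85$, and it equals the Brill-Noether number for $85\le e\le122$.
\end{example}

\section{Curves with several special linear series.}

The same argument shows that several special series can be imposed without creating anything beyond what each of them forces separately.

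\begin{theorem}\label{several}
Let $k\le9$. For $i=1,\dots,k$, let $(g,r_i,d_i)$ satisfy \eqref{hyp} and
\[ 2d_i^2>(g-1)(g+8r_i+2k-7). \]
Write $\bar\rho_i$ for the function $\bar\rho$ associated to $(g,r_i,d_i)$. On a non-empty open subset of $\bigcap_i\M^{r_i}_{g,d_i}$,
\[ \dim W(a,b)=\max_i\bar\rho_i(a,b)\qquad\text{for all } a,b\ge1. \]
In particular, the intersection is contained in a locus $\M^s_{g,e}$ only if one of the $\M^{r_i}_{g,d_i}$ is.
\end{theorem}

\begin{proof}
The lower bound is Theorem \ref{main}(a), so we need one curve in the intersection that satisfies the upper bound.
Take the lattice with basis $H,A_1,\dots,A_k$ and
\[ H^2=2g-2,\qquad H\cdot A_i=d_i,\qquad A_i^2=2r_i-2. \]
For $i\ne j$, let $A_i\cdot A_j$ be an integer nearest to $d_id_j/(2g-2)$.

The quadratic form $Q(D)=(D\cdot H)^2-D^2H^2$ depends only on the coefficients $z_i$ of the $A_i$ in $D$.
Its diagonal entries are $d_i^2-4(r_i-1)(g-1)$, and its other entries have absolute value at most $g-1$.
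Our assumption gives
\[ Q(D)>\tfrac12(g-1)(g+3)\sum z_i^2\qquad\text{for } z\ne0. \]
So the lattice has signature $(1,k)$. It is the Picard lattice of a K3 surface on which $H$ is nef.

As in Lemma \ref{lattice}, an integral curve of $H$-degree at most $g-1$ has $\sum z_i^2=1$. Its class is therefore some $A_i$ or some $B_i=H-A_i$.
Every integral curve then has degree greater than $(g-1)/\sqrt2$. So a non-integral member of $|H|$ has exactly two components, of classes $A_i$ and $B_i$ for some $i$.
In particular, all members of $|A_i|$ and $|B_i|$ are integral, and the smooth curves in $|H|$ lie in every $\M^{r_i}_{g,d_i}$.

These are the only properties of the surface used in Lemma \ref{good}, Proposition \ref{nonsimple} and Proposition \ref{upper}(a).
Their proofs apply with $(A,B)$ replaced by the pair $(A_i,B_i)$ that occurs in the decomposition of $E$, and they give the upper bound.

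If the intersection lies in $\M^s_{g,e}$, then $\bar\rho_i(s+1,g-e+s)\ge0$ for some $i$. The last statement now follows from Theorem \ref{main}(a).
\end{proof}

\begin{thebibliography}{ACGH}

\bibitem[ACG]{ACG} E. Arbarello, M. Cornalba, P. Griffiths, \emph{Geometry of algebraic curves II}, Springer, 2011.

\bibitem[ACGH]{ACGH} E. Arbarello, M. Cornalba, P. Griffiths, J. Harris, \emph{Geometry of algebraic curves I}, Springer, 1985.

\bibitem[AF]{AF} M. Aprodu, G. Farkas, \emph{Green's conjecture for curves on arbitrary K3 surfaces}, Compos. Math. 147 (2011).

\bibitem[AHK]{AHK} A. Auel, R. Haburcak, A. L. Knutsen, \emph{Distinguishing Brill-Noether loci}, arXiv:2406.19993.

\bibitem[CL]{CL} A. Cela, C. Lian, \emph{Brill-Noether existence with secants}, arXiv:2609.26713.

\bibitem[CM]{CM} M. Coppens, G. Martens, \emph{Secant spaces and Clifford's theorem}, Compositio Math. 78 (1991).

\bibitem[Fa]{Fa} G. Farkas, \emph{Brill-Noether loci and the gonality stratification of $\M_g$}, J. Reine Angew. Math. 539 (2001).

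\bibitem[FFR]{FFR} G. Farkas, S. Feyzbakhsh, A. Rojas, \emph{Hurwitz-Brill-Noether theory via K3 surfaces and stability conditions}, arXiv:2505.19890.

\bibitem[Fu]{Fu} W. Fulton, \emph{Intersection theory}, second edition, Springer, 1998.

\bibitem[GL]{GL} M. Green, R. Lazarsfeld, \emph{Special divisors on curves on a K3 surface}, Invent. Math. 89 (1987).

\bibitem[Ha]{Ha} R. Haburcak, \emph{Brill-Noether loci in genus $\le12$}, arXiv:2507.04902.

\bibitem[JR]{JR} D. Jensen, D. Ranganathan, \emph{Brill-Noether theory for curves of a fixed gonality}, Forum Math. Pi 9 (2021).

\bibitem[La]{La} R. Lazarsfeld, \emph{Brill-Noether-Petri without degenerations}, J. Differential Geom. 23 (1986).

\bibitem[LC]{LC} M. Lelli-Chiesa, \emph{Generalized Lazarsfeld-Mukai bundles and a conjecture of Donagi and Morrison}, Adv. Math. 268 (2015).

\bibitem[LV]{LV} H. Larson, S. Vemulapalli, \emph{Brill-Noether theory of smooth curves in the plane and on Hirzebruch surfaces}, preprint, 2024.

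\bibitem[Mo]{Mo} D. Morrison, \emph{On K3 surfaces with large Picard number}, Invent. Math. 75 (1984).

\bibitem[Mu]{Mu} S. Mukai, \emph{Symplectic structure of the moduli space of sheaves on an abelian or K3 surface}, Invent. Math. 77 (1984).

\bibitem[Pa]{Pa} G. Pareschi, \emph{A proof of Lazarsfeld's theorem on curves on K3 surfaces}, J. Algebraic Geom. 4 (1995).

\bibitem[P1]{Pgon} N. Pflueger, \emph{Brill-Noether varieties of $k$-gonal curves}, Adv. Math. 312 (2017).

\bibitem[P2]{Plego} N. Pflueger, \emph{Linear series with $\rho<0$ via thrifty lego-building}, arXiv:2201.08869.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces}, Amer. J. Math. 96 (1974).

\bibitem[T]{T} M. Teixidor i Bigas, \emph{Brill-Noether loci}, arXiv preprint, 2023.

\end{thebibliography}

\end{document}
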